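\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\BMM}{\mathsf{BMM}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Club}{\mathrm{Club}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hs}{\mathfrak{H}}
\newcommand{\PP}{\mathbb{P}}

\title{Martin's Maximum and $\Delta_1$-Definability over $H(\omega_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which $\Sigma_1$-definable subsets of $H(\omega_2)$ are $\Delta_1$-definable under Martin's Maximum, in the language with projective predicates. They are exactly those whose definition is absolute for all forcings preserving $\omega_1$ and some fixed family of $\aleph_1$ stationary sets. Every $\Pi_1$ set decomposes into $\Sigma_1$ constituents indexed by such families, and a boundedness theorem holds. We further show that every $\Sigma_1$-definable operation on $P(\omega_1)/\NS$ is a Boolean polynomial. Finally, without the predicates, every $\Sigma_1$-definable projective set is $\boldsymbol{\Sigma}^1_3$, and $\NS$ is not $\Sigma_1$-complete.
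\end{abstract}

\section{Introduction}

The subject of this article is the boundary between $\Sigma_1$ and $\Delta_1$ over $H(\omega_2)$. Hoffelner, Larson, Schindler and Wu \cite{HLSW1} proved that $\NS$ is not $\Delta_1$ under $\BMM$ with a Woodin cardinal, or under Woodin's axiom $(*)$. They also announced that Schindler and Sun had derived this from $\MM$. By \cite{HLSW2}, $\PFA$ does not suffice. These results concern one set. We locate the boundary for all sets under $\MM$, and find that stationary sets play the part which countable ordinals play in the theory of coanalytic sets.

Formulas are evaluated in $H(\omega_2)$. They may contain parameters from $H(\omega_2)$ and a predicate for a projective set of reals, which is reinterpreted by its definition in generic extensions. A formula with no such predicate is \emph{pure}. If $\F$ is a family of stationary subsets of $\omega_1$, a forcing is \emph{$\F$-preserving} if it preserves $\omega_1$ and the stationarity of every member of $\F$. We call $\F$ \emph{small} if $|\F|\le\aleph_1$.

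We prove four main theorems.

\begin{theorem}\label{delta}
Assume $\MM$, and let $\varphi(v)$ be a $\Sigma_1$-formula. The following are equivalent.
\begin{enumerate}
\item The set defined by $\varphi$ is $\Delta_1$.
\item There is a small $\F$ such that no $\F$-preserving forcing changes the truth value of $\varphi(x)$ for any $x\in H(\omega_2)$.
\end{enumerate}
\end{theorem}

This analogue of Suslin's theorem comes from a structure theorem for $\Pi_1$ sets. Let $\varphi$ be $\Sigma_1$ and $P=\{x:\neg\varphi(x)\}$. For small $\F$, define the \emph{constituent}
\[P_\F=\{x\in H(\omega_2):\text{no $\F$-preserving forcing forces }\varphi(x)\}.\]
Clearly $P_\F\subseteq P$, and $P_\F$ increases with $\F$.

\begin{theorem}\label{main}
Assume $\MM$, and let $P$ be a $\Pi_1$ set as above.
\begin{enumerate}
\item $P$ is the union of its constituents.
\item Every $\Sigma_1$ subset of $P$ is contained in a single constituent.
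\item Every constituent is $\Sigma_1$.
\end{enumerate}
\end{theorem}

Under $\MM$ there is a $\Delta_1$ wellorder of $P(\omega_1)$ \cite{CV}. Nevertheless, definable constructions which respect $\NS$ are trivial. We call a map on equivalence classes $\Sigma_1$ if the corresponding relation between representatives is $\Sigma_1$.

\begin{theorem}\label{trivial}
Assume $\MM$. Every $\Sigma_1$ map $(P(\omega_1)/\NS)^n\to P(\omega_1)/\NS$ is a Boolean polynomial. In particular, each unary one has the form
\[[S]\mapsto[(S\cap U_1)\cup(U_0\setminus S)]\]
for fixed $U_0,U_1\subseteq\omega_1$.
\end{theorem}

The last result shows that the projective predicates cannot be omitted from Theorem \ref{delta}, since a complete $\boldsymbol{\Sigma}^1_3$ set has a generically absolute pure $\Sigma_1$ definition.

\begin{theorem}\label{proj}
Assume $\MM$. A projective set of reals has a pure $\Sigma_1$ definition, with arbitrary parameters from $H(\omega_2)$, if and only if it is $\boldsymbol{\Sigma}^1_3$. Moreover, $\NS$ is not complete among the pure $\Sigma_1$ sets under pure $\Sigma_1$ reductions.
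\end{theorem}

All of this rests on a criterion for a $\Sigma_1$ statement to be forceable while preserving a prescribed family of stationary sets (Theorem \ref{forcing}). The forcing is a variant of that of Asper\'o and Schindler \cite{AS2}, which descends from Jensen's $\mathcal L$-forcing and from \cite{CS}. The use of $\diamondsuit$, of side conditions and of a generic iteration of $V$ to verify them is theirs. The criterion is modelled on their honest consistency \cite{AS1}, and our presentation is close to the abstract one of Kasum and Veli\v{c}kovi\'c \cite{KV}. Those forcings preserve all stationary sets. Here the sets outside $\F$ may be destroyed, and this is what produces $\Sigma_1$ definitions.

Mekler and V\"a\"an\"anen \cite{MV} proved a boundedness theorem under $\mathsf{CH}$, with trees in place of ordinals. For the set of stationary sets, part 2 of Theorem \ref{main} is implicit in the argument of \cite{HLSW1} from $\BMM$ and a Woodin cardinal. It may also be implicit in the work of Schindler and Sun, which we know only from its announcement. Viale's model completeness theorem \cite{Vi} makes $\Pi_1$ sets $\Sigma_1$ in predicates for $\NS$ and universally Baire sets, under a form of $(*)$. Theorem \ref{delta} says when the predicate for $\NS$ can be removed. For the parameter $\omega_1$, the first part of Theorem \ref{proj} is due to L\"ucke, Schindler and Schlicht \cite{LSS}.

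Section 2 constructs the forcing. Section 3 contains the results which rule out definitions, and Section 4 those which provide them. The reader should know the basics of generic iterations (see \cite{La} or \cite{Wo}).

\section{Forcing $\Sigma_1$-statements}

Throughout this section we assume only
\begin{itemize}
\item[$(\dagger)$] $\NS$ is saturated, and $M_\omega^\#(D)$ exists and is fully iterable for every set of ordinals $D$.
\end{itemize}
$\MM$ implies $(\dagger)$, by \cite{FMS} and \cite{St1}; see also \cite[Section 2]{AS2}.

\subsection{Absoluteness and iterations}

We use inner model theory only through the following consequences of $(\dagger)$, due to Martin, Steel and Woodin (see \cite{St1,St2}).

\begin{fact}\label{mice}
\begin{enumerate}
\item For every projective formula and every cardinal $\lambda$ there are trees $T,U$ which, in every extension by a poset of size at most $\lambda$, project to the set defined by the formula and to its complement. In particular, projective statements are absolute between generic extensions.
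\item If $V[g]$ is a generic extension and $D\subseteq\omega_1$ is in $V[g]$, then $V[g]$ has an inner model $N\ni D$, namely $M_\omega(D)$, with infinitely many Woodin cardinals above $\omega_1^{V[g]}$. Let $\mu$ be their supremum. Then $N$ satisfies part 1 for $\lambda<\mu$. If $k$ is generic over $V[g]$ for a poset in $N$ of size less than $\mu$, then $N[k]$ is projectively correct in $V[g][k]$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{reflect}
Let $\Theta$ be an isomorphism invariant projective property of countable structures, and let $\mathfrak A$ be a structure in a countable language. Either $\Col(\omega,\mathfrak A)$ forces $\Theta(\mathfrak A)$, or $\Theta$ fails for club many countable elementary substructures of $\mathfrak A$.
\end{lemma}
\begin{proof}
If the first alternative fails, then $\neg\Theta(\mathfrak A)$ is forced, by homogeneity. Let $U$ be a tree for $\neg\Theta$ in this extension. Let $Y\prec H(\chi)$ be countable with $\mathfrak A,U\in Y$, where $\chi$ is large. A generic extension of the collapse of $Y$ contains a code for $\mathfrak A\cap Y$ in the projection of the collapse of $U$. This code is in $p[U]$.
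\end{proof}

Let $M$ be a transitive model of $\ZFC^-$ in which $\omega_1$ exists. We allow extra predicates and constants, and require the axiom schemes for them. An ultrafilter on $P(\omega_1)^M$ is \emph{$M$-generic} if it consists of sets stationary in $M$ and meets each maximal antichain of stationary sets which is an element of $M$. If $M$ is countable, every stationary set of $M$ lies in such an ultrafilter. An \emph{iteration of length $\gamma$} is a system $\langle M_\alpha:\alpha\le\gamma\rangle$ formed by generic ultrapowers and direct limits.

\begin{fact}[Woodin; {\cite[Lemmas 3.8 and 3.10]{Wo}}]\label{lift}
Let $W$ be an inner model of $\ZFC$ in which $\NS$ is precipitous. Let $\theta\ge\omega_2^W$ be regular in $W$, and suppose that $H(\theta)^W$ contains all maximal antichains of stationary sets of $W$. Then every iteration of $H(\theta)^W$ in a generic extension is the restriction of an iteration of $W$, and all its models are wellfounded.
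\end{fact}

By saturation, this applies to $W=V$ and $\theta=\omega_2$.

A \emph{seed} is a countable transitive model $p=(M,\in,F,a)$ as above, with a predicate $F$ and a constant $a$. For a family $\F$ of stationary sets and $a\in H(\omega_2)$, put
\[\Hs_{\F,a}=(H(\omega_2),\in,\F,a).\]
If $X\prec\Hs_{\F,a}$ is countable, its transitive collapse $p_X$ is a seed. Let $X_0=X$, let $X_{\alpha+1}=\{f(X_\alpha\cap\omega_1):f\in X_\alpha\text{ is a function on }\omega_1\}$, and take unions at limits. The collapses of the $X_\alpha$ form the \emph{canonical iteration} of $p_X$ \cite[Lemma 3.12]{Wo}. Its last model is $(Y,\in,\F\cap Y,a)$, where $Y=X_{\omega_1}$ is transitive, contains all countable ordinals, and has size $\aleph_1$.

\subsection{Extendible seeds}

Fix a $\Sigma_1$-formula $\sigma(v)$ with projective predicate $B$ and no parameters. A countable model $Q$ with a distinguished element $b$ is \emph{$B$-iterable} if every iteration $i:Q\to Q^*$ of countable length has a wellfounded last model and satisfies $i(b)=B\cap Q^*$.

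\begin{definition}
A \emph{$\sigma$-witness} is a triple $(Q,b,e)$ such that $(Q,b)$ is $B$-iterable and the following hold in $(Q,\in,b)$:
\begin{enumerate}
\item $e$ is an iteration of length $\omega_1$ of a seed, with last model $(M^*,\in,F^*,a^*)$;
\item every member of $F^*$ is a stationary subset of $\omega_1$;
\item $\sigma(a^*)$.
\end{enumerate}
A seed is \emph{$\sigma$-extendible} if it is the first model of $e$ for some $\sigma$-witness $(Q,b,e)$.
\end{definition}

Both notions are projective in the codes.

\begin{lemma}\label{extend}
Let $e$ be an iteration of length $\omega_1$ of a seed $p$, with last model $(M^*,\in,F^*,a^*)$, where $F^*$ consists of stationary sets. If some $F^*$-preserving forcing forces $\sigma(a^*)$, then $p$ is $\sigma$-extendible.
\end{lemma}
\begin{proof}
Let $V[g]$ be an extension by such a forcing. Choose $D\subseteq\omega_1$ in $V[g]$ so that $L[D]$ computes $\omega_1$ correctly and contains $e$, an enumeration of $p$ in type $\omega$, and an instance of the existential quantifier of $\sigma(a^*)$. Take $N$ from Fact \ref{mice}, and let $\delta$ be its least Woodin cardinal above $\omega_1^V$. Let $h$ be generic over $V[g]$ for $\Col(\omega_1,{<}\delta)^N$, and put $W=N[h]$.

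In $W$, the ideal $\NS$ is precipitous \cite[Theorem 2.61]{Wo}. The members of $F^*$ are stationary in $V[g]$, hence in $N$, hence in $W$. Let $Q=H((2^{\omega_1})^+)^W$ and $b=B^W$. By projective correctness, $(Q,\in,b)\models\sigma(a^*)$.

Let $k$ be generic over $V[g][h]$ for $\Col(\omega,Q)$. We check that $(Q,b)$ is $B$-iterable in $W[k]$. Take trees $T,U\in N$ which project to $B$ and its complement in $W[k]$. By Fact \ref{lift}, any iteration of $Q$ lifts to some $j:W\to W^*$ with $W^*$ transitive. We have $p[T]\subseteq p[j(T)]$ and $p[U]\subseteq p[j(U)]$. The projections of $j(T)$ and $j(U)$ are disjoint in $W^*$, and so in $W[k]$. Thus $p[j(T)]=B$ in $W[k]$, and $j(b)=B\cap W^*$.

So $(Q,b,e)$ shows that $p$ is $\sigma$-extendible in $W[k]$. By Fact \ref{mice}, the same holds in $V[g][h][k]$ and in $V$.
\end{proof}

\subsection{The forcing}

We now prove a converse. The family $\F$ need not be small.

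\begin{theorem}\label{forcing}
Assume $(\dagger)$. Let $\F$ be a family of stationary sets, and let $a\in H(\omega_2)$. Suppose that $\Hs_{\F,a}$ is $\sigma$-extendible after forcing with $\Col(\omega,H(\omega_2))$. Then some $\F$-preserving forcing forces $\sigma(a)$.
\end{theorem}

\begin{proof}
Write $\kappa=\omega_1^V$, $H=H(\omega_2)^V$ and $\Hs=\Hs_{\F,a}$. We code a $\sigma$-witness by its full theory, relative to an enumeration by constants $c^0_n$, $n<\omega$. Let $T$ be a tree which projects to the set of these codes in $V^{\Col(\omega,H)}$. In \emph{every} generic extension, each element of $p[T]$ codes a $\sigma$-witness. Indeed, $p[T]$ is disjoint from the projection of every tree for the complement given by Fact \ref{mice}, and this disjointness is absolute.

Fix a regular $\theta>|T|+|H|$. Adding a Cohen subset of $\theta$ forces $\diamondsuit_\theta$ and adds no sequences of length less than $\theta$. It preserves $H$, the saturation of $\NS$, and the properties of $T$ just stated. So we may assume $\diamondsuit_\theta$.

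\medskip\noindent\textbf{Diagrams.}
A \emph{requirement} on subsets of a set $L$ is a pair $(u,\mathcal D)$ with $u\in[L]^{<\omega}$ and $\mathcal D\subseteq[L]^{<\omega}$. A set $c\subseteq L$ \emph{meets} it if either $u\not\subseteq c$, or $v\subseteq c$ for some $v\in\mathcal D$. We allow $\mathcal D=\emptyset$. Suppose that $L$, a finite $u\subseteq L$ and a set of requirements belong to a transitive model $M$ of $\ZFC$. If some outer model contains a superset of $u$ meeting these requirements, then so does every extension of $M$ by a sufficiently large collapse. This is $\Sigma^1_1$-absoluteness.

Let $\Lc$ consist of the following formal statements, for $\alpha\le\beta<\kappa$ and $n,m<\omega$:
\begin{itemize}
\item the sentences in $\in,\dot b,\dot e$ and constants $c^\alpha_0,c^\alpha_1,\dots$, tagged with $\alpha$;
\item ``$c^\alpha_n\in G_\alpha$'' and ``$i_{\alpha\beta}(c^\alpha_n)=c^\beta_m$'';
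\item ``$c^\alpha_n\mapsto z$'', for $z\in H$;
\item the nodes of $T$.
\end{itemize}
A set $c\subseteq\Lc$, in any outer model, is a \emph{diagram} if it satisfies the following conditions.
\begin{itemize}
\item[(D1)] For each $\alpha$, the sentences in $c$ with tag $\alpha$ form a complete consistent Henkin theory. We write $(Q_\alpha,b_\alpha,e_\alpha)$ for its term model.
\item[(D2)] The nodes in $c$ form a branch $(y,f)$ through $T$, and $y$ codes the theory with tag $0$.
\item[(D3)] The statements of the second kind define commuting elementary embeddings $i_{\alpha\beta}:Q_\alpha\to Q_\beta$ and $Q_\alpha$-generic ultrafilters $G_\alpha$. For $S\in P(\omega_1)^{Q_\alpha}$, we have $S\in G_\alpha$ iff $c_0^{\alpha+1}\in i_{\alpha,\alpha+1}(S)$. Each element of $Q_{\alpha+1}$ has the form $i_{\alpha,\alpha+1}(r)(c^{\alpha+1}_0)$ for a function $r\in Q_\alpha$ on $\omega_1^{Q_\alpha}$. For limit $\beta$, each element of $Q_\beta$ is in the range of some $i_{\alpha\beta}$ with $\alpha<\beta$.
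\item[(D4)] Let $(Q_\kappa,b_\kappa,e_\kappa)$ be the direct limit. Sending $i_{\alpha\kappa}(c^\alpha_n)$ to $z$ whenever ``$c^\alpha_n\mapsto z$'' is in $c$ defines an isomorphism from the last model of $e_\kappa$ onto $\Hs$.
\end{itemize}
Each condition is a conjunction of requirements from $V$, since it either forbids finite configurations or asks that finite configurations have finite completions. For example, surjectivity in (D4) asks, for each $z\in H$, that $c$ contain some statement ``$c^\alpha_n\mapsto z$''.

In a generic extension, a diagram describes an iteration of length $\kappa$ of a $\sigma$-witness. Its models are therefore wellfounded, and we identify them with their transitive collapses. The last model of $e_\kappa$ is then $\Hs$ itself, and $\omega_1^{Q_\kappa}=\kappa$.

\begin{claim}\label{c1}
Let $V'$ be a generic extension, and let $\rho=\omega_1^{V'}$. In $V'$, let $(y,f)\in[T]$, and let $\langle(Q_\alpha,b_\alpha,e_\alpha):\alpha\le\rho\rangle$ be an iteration of the witness coded by $y$. Suppose that $\Hs$ is the $\beta$-th model of $e_\rho$ for some $\beta<\rho$. Then the map of $e_\rho$ from stage $\beta$ to stage $\rho$ extends to an elementary $j:V\to M$, with $M$ transitive and $j(\kappa)=\rho$.

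Moreover, enumerate each $Q_\alpha$, $\alpha<\rho$, in type $\omega$, using the enumeration given by $y$ for $\alpha=0$, and starting $Q_{\alpha+1}$ with $\omega_1^{Q_\alpha}$. Then the statements true of this iteration, together with the nodes of $(y,j\circ f)$, meet the requirements for a diagram as defined in $M$.
\end{claim}
\begin{proof}
The tail of $e_\rho$ is an iteration of $\Hs$ of length $\rho$. By Fact \ref{lift} it lifts to $j:V\to M$. Then $j(\Hs)$ is the last model of $e_\rho$, so $j(\kappa)=\rho$. Also $(y,j\circ f)\in[j(T)]$. Conditions (D1)--(D4) now hold with $j(\kappa),j(\Hs),j(T)$ in place of $\kappa,\Hs,T$.
\end{proof}

In $V^{\Col(\omega,H)}$, our hypothesis gives a witness with a code in $p[T]$ and with first model $\Hs$. Iterate it and apply Claim \ref{c1} with $\beta=0$. By absoluteness, $M$ satisfies that a diagram exists in a collapse extension. By elementarity, so does $V$.

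\medskip\noindent\textbf{Certificates.}
For $\lambda\le\theta$, let $\Lc_\lambda$ be the disjoint union of $\Lc$ and $(\kappa\setminus\{0\})\times\lambda$. By $\diamondsuit_\theta$, fix sets $D_\lambda\subseteq[\Lc_\lambda]^{<\omega}\times\kappa$, for $\lambda<\theta$, such that every $D\subseteq[\Lc_\theta]^{<\omega}\times\kappa$ satisfies
\[D_\lambda=D\cap([\Lc_\lambda]^{<\omega}\times\kappa)\]
for stationarily many $\lambda$. A \emph{certificate} is a set $c\subseteq\Lc_\theta$ such that $c\cap\Lc$ is a diagram and
\begin{itemize}
\item[(C)] whenever $(\alpha,\lambda)\in c$ and $\xi<\alpha$, there is $(v,\eta)\in D_\lambda$ with $v\subseteq c$ and $\xi<\eta<\alpha$.
\end{itemize}
Again these are requirements. Let $\PP$ consist of the finite sets which are contained in a certificate in a collapse extension, ordered by reverse inclusion. Every diagram is a certificate, so $\PP\ne\emptyset$. For $\lambda\le\theta$ put $\PP_\lambda=\PP\cap[\Lc_\lambda]^{<\omega}$.

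\begin{claim}\label{c2}
If $G$ is generic for $\PP_\lambda$, where $\lambda\le\theta$, then $\bigcup G$ is a certificate and $G=[\bigcup G]^{<\omega}$.
\end{claim}
\begin{proof}
The second assertion is immediate. Let $(u,\mathcal D)$ be one of the requirements, and suppose $u\subseteq w\in\PP_\lambda$. All members of $\mathcal D$ are subsets of $\Lc_\lambda$, by the choice of the sets $D_\mu$ for $\mu<\lambda$. Any certificate containing $w$ contains some $v\in\mathcal D$, and then $w\cup v\in\PP_\lambda$. So the requirement is met by genericity.
\end{proof}

\begin{claim}\label{c3}
Let $S\in\F\cup\{\kappa\}$, and let $u\in\PP$ force that $\dot C$ is an unbounded subset of $\kappa$. Then some extension of $u$ forces that $\dot C$ has a limit point in $S$.
\end{claim}
\begin{proof}
Let $D=\{(v,\eta)\in\PP\times\kappa:v\Vdash\eta\in\dot C\}$. Each $\PP_\lambda$ with $\lambda<\theta$ has size less than $\theta$. So we can choose $\lambda<\theta$ such that $u\in\PP_\lambda$, $D_\lambda=D\cap(\PP_\lambda\times\kappa)$, and for each $\xi<\kappa$ the set
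\[\{v:(v,\eta)\in D_\lambda\text{ for some }\eta>\xi\}\]
is dense below $u$ in $\PP_\lambda$. Let $c\supseteq u$ be the union of a generic filter for $\PP_\lambda$. It is a certificate, and describes an iteration $\langle Q_\alpha:\alpha\le\kappa\rangle$. Pass to a further extension $V'$ in which $Q_\kappa$ is countable, and let $\rho=\omega_1^{V'}$.

The set $S$ is stationary in $Q_\kappa$. Continue the iteration to length $\rho$, choosing $G_\kappa$ so that $S\in G_\kappa$. The critical point of $i_{\kappa\rho}$ is $\kappa$. Hence $e_\rho$ agrees with $e_\kappa$ below $\kappa$, and its $\kappa$-th model is $\Hs$. Apply Claim \ref{c1} with $\beta=\kappa$, keeping the enumerations of the $Q_\alpha$ for $\alpha<\kappa$. We obtain $j:V\to M$ and a diagram $d$ in the sense of $M$.

We check that $j$ agrees with $i_{\kappa\rho}$ on $H$. Write $\pi_{\alpha\beta}$ for the maps of $e_\rho$. Each $z\in H$ is $\pi_{\alpha\kappa}(\bar z)$ for some $\alpha<\kappa$ and some $\bar z$ which is hereditarily countable in $Q_\kappa$. Since $i_{\kappa\rho}(\pi_{\alpha\kappa})=\pi_{\alpha\rho}$, we get
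\[i_{\kappa\rho}(z)=\pi_{\alpha\rho}(\bar z)=\pi_{\kappa\rho}(z)=j(z).\]
It follows that $\kappa\in j(S)$ and that $j[c\cap\Lc]\subseteq d$. Put
\[c'=d\cup j[c]\cup\{(\kappa,j(\lambda))\}.\]
Then $c'$ meets the requirements for a certificate as defined in $M$. For a pair $(\alpha,j(\mu))$ with $(\alpha,\mu)\in c$, condition (C) follows by applying $j$ to the finite sets which verify it for $c$. For the new pair, let $\xi<\kappa$. By the genericity of $c$, there is $(v,\eta)\in D_\lambda$ with $v\subseteq c$ and $\xi<\eta<\kappa$. Then $(j(v),\eta)\in j(D_\lambda)$ and $j(v)=j[v]\subseteq c'$.

By absoluteness, $j(u)\cup\{(\kappa,j(\lambda))\}\in j(\PP)$. By elementarity there is a nonzero $\alpha\in S$ such that $u\cup\{(\alpha,\lambda)\}\in\PP$. Since $D_\lambda\subseteq D$, Claim \ref{c2} and (C) show that this condition forces $\alpha$ to be a limit point of $\dot C$.
\end{proof}

By Claim \ref{c3}, $\PP$ adds no cofinal subset of $\kappa$ of order type $\omega$, and it preserves the stationarity of each member of $\F$. Let $G$ be generic for $\PP$, and let $Q_\kappa$ be the last model described by $\bigcup G$. Then $Q_\kappa\subseteq H(\omega_2)^{V[G]}$. Each of its reals lies in a countable iterate of $Q_0$, so $b_\kappa=B^{V[G]}\cap Q_\kappa$. Finally $(Q_\kappa,\in,b_\kappa)\models\sigma(a)$, and hence $\sigma(a)$ holds in $V[G]$.
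\end{proof}

Thus preservation of stationary sets has a compactness property.

\begin{corollary}\label{compact}
Assume $(\dagger)$, and suppose that no $\F$-preserving forcing forces $\sigma(a)$.
\begin{enumerate}
\item For club many countable $X\prec\Hs_{\F,a}$, the seed $p_X$ is not $\sigma$-extendible.
\item There is a small $\F'\subseteq\F$ such that no $\F'$-preserving forcing forces $\sigma(a)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part 1 follows from Theorem \ref{forcing} and Lemma \ref{reflect}. For part 2, take such an $X$, and apply Lemma \ref{extend} to the canonical iteration of $p_X$. The family $\F'=\F\cap X_{\omega_1}$ is as required.
\end{proof}

\section{Impossibility Results}

From now on we assume $\MM$. Beyond $(\dagger)$, we use it in the following standard form: a $\Sigma_1$ sentence with parameters in $H(\omega_2)$ and a universally Baire predicate is true if some stationary set preserving forcing forces it (see \cite[Section 10.3]{Wo}). Projective sets are universally Baire by Fact \ref{mice}.

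\subsection{Boundedness}

Say that a family $\F$ \emph{blocks} a $\Sigma_1$ sentence if no $\F$-preserving forcing forces that sentence. Supersets of $\F$ then block it as well.

\begin{lemma}\label{block}
Every false $\Sigma_1$ sentence is blocked by a small family.
\end{lemma}
\begin{proof}
By $\MM$ it is blocked by the family of all stationary sets. Apply Corollary \ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
If $x\in P$, then $\varphi(x)$ is false, so it is blocked by some small $\F$. This says that $x\in P_\F$.

Now let the $\Sigma_1$-formula $\psi$ define a subset of $P$. The sentence $\exists x\,(\varphi(x)\wedge\psi(x))$ is false. Let $\F$ be a small family which blocks it. If $\psi(x)$ holds, then it holds in every generic extension. So no $\F$-preserving forcing forces $\varphi(x)$, and $x\in P_\F$.
\end{proof}

For stationary $K\subseteq\omega_1$, let $\Club(K)$ be the usual forcing which shoots a club through $K$. It preserves $\omega_1$, and it preserves the stationarity of every $E$ for which $E\cap K$ is stationary.

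\begin{corollary}\label{base}
For every $\Sigma_1$ family $\mathcal S$ of stationary sets there is a small $\F$ such that each member of $\mathcal S$ contains a member of $\F$ modulo $\NS$.
\end{corollary}
\begin{proof}
Let $P$ be the set of stationary sets, and choose a small $\F\ni\omega_1$ with $\mathcal S\subseteq P_\F$. If $S$ contains no member of $\F$ modulo $\NS$, then $\Club(\omega_1\setminus S)$ is $\F$-preserving and makes $S$ nonstationary. So $S\notin P_\F$.
\end{proof}

By Taylor's theorem \cite{Ta}, $\mathsf{MA}_{\omega_1}$ implies that $\NS$ is nowhere $\omega_1$-dense. So Corollary \ref{base} includes the fact that $\NS$ is not $\Delta_1$. It also follows that part 2 of Theorem \ref{main} fails in the model of $\PFA$ from \cite{HLSW2}.

The size $\aleph_1$ in Lemma \ref{block} is optimal. If $\langle S_\xi:\xi<\omega_1\rangle$ partitions $\omega_1$ into stationary sets, then no countable family blocks the sentence ``some $S_\xi$ is nonstationary''.

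\subsection{Definable maps modulo $\NS$}

Since $\NS$ is nowhere $\omega_1$-dense, any $\aleph_1$ stationary sets can be shrunk to pairwise disjoint stationary sets \cite{BHM,Ta}. Hence for each small $\F$ there is a set $D$ which \emph{splits} $\F$, meaning that $E\cap D$ and $E\setminus D$ are stationary for all $E\in\F$.

We identify functions on $\omega_1$ which agree on a club, and show that every definable map between such classes is local.

\begin{theorem}\label{local}
Let $\Lambda\subseteq\omega_1$, and let $\Phi:\Lambda^{\omega_1}/\NS\to\omega_1^{\omega_1}/\NS$ be $\Sigma_1$. If $f,g\in\Lambda^{\omega_1}$ agree on $W\subseteq\omega_1$, then $\Phi([f])$ and $\Phi([g])$ agree on $W$ modulo $\NS$.
\end{theorem}
\begin{proof}
Let $R(f,u)$ be a $\Sigma_1$-formula expressing $\Phi([f])=[u]$. For stationary $E$, let $\sigma_E$ be the sentence
\begin{quote}
there are $f',g',u,u'$ and a club $C$ such that $R(f',u)$, $R(g',u')$, $f'\restriction C=g'\restriction C$, and $u(\alpha)\ne u'(\alpha)$ for all $\alpha\in E\cap C$.
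\end{quote}
It is $\Sigma_1$, and it is false because $\Phi$ is well defined.

Suppose that the theorem fails for $f,g,W$. Fix representatives $u_f,u_g$ of the two values. After shrinking $W$, we may assume that $W$ is stationary and that $u_f,u_g$ differ at every point of $W$. Using Lemma \ref{block} and closing off in $\omega$ steps, find a small $\F\ni W$ such that for each $E\in\F$,
\begin{itemize}
\item $\F$ blocks $\sigma_E$, and
\item $E\cap W\in\F$ if this set is stationary.
\end{itemize}
Let $D$ split $\F$. Let $h$ agree with $f$ on $D$ and with $g$ off $D$, and let $u_h$ represent $\Phi([h])$. Put
\[U=\{\alpha\in W:u_f(\alpha)\ne u_h(\alpha)\}.\]
Then $u_h$ and $u_g$ differ at every point of $W\setminus U$.

Suppose first that $E\cap U$ is nonstationary for some $E\in\F$ with $E\subseteq W$. The forcing $\Club(\omega_1\setminus D)$ is $\F$-preserving and makes $h$ and $g$ agree on a club. Since $R(h,u_h)$ and $R(g,u_g)$ remain true, it forces $\sigma_E$. This is a contradiction.

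So $U$ meets every $E\in\F$ with $E\subseteq W$ in a stationary set. Let $K=U\cup(D\setminus W)$. For $E\in\F$, if $E\cap W$ is stationary then so is $E\cap U$, and otherwise $E\cap(D\setminus W)$ is stationary. Thus $\Club(K)$ is $\F$-preserving. The functions $f$ and $h$ agree on $W\cup D$, which contains $K$, and $W\cap K=U$. Hence $\Club(K)$ forces $\sigma_W$, as witnessed by $f,h,u_f,u_h$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trivial}]
Identify $n$-tuples of subsets of $\omega_1$ with functions $f:\omega_1\to 2^n$. For $s\in2^n$, let $U_s$ represent the value of the map at the constant function $s$. By Theorem \ref{local}, the value at $f$ agrees with $U_s$ on $f^{-1}\{s\}$ modulo $\NS$. So it is the class of $\bigcup_{s\in 2^n}(f^{-1}\{s\}\cap U_s)$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item The only $\Delta_1$ subsets of $P(\omega_1)$ which are invariant under nonstationary changes are $\emptyset$ and $P(\omega_1)$.
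\item There is no $\Sigma_1$ injection of $3^{\omega_1}/\NS$ into $2^{\omega_1}/\NS$.
\end{enumerate}
\end{corollary}
\begin{proof}
For part 1, the characteristic function of such a set is a Boolean polynomial with values in $\{[\emptyset],[\omega_1]\}$, and so it is constant. For part 2, the images of two of the three constant functions, say $0$ and $1$, agree on a stationary set $E$. By Theorem \ref{local}, the characteristic function of $E$ has the same image as the constant function $0$.
\end{proof}

\subsection{Projective sets with pure definitions}

\begin{proof}[Proof of Theorem \ref{proj}]
By Shoenfield absoluteness, every $\boldsymbol{\Sigma}^1_3$ set has a pure $\Sigma_1$ definition from $\omega_1$ and a real. Conversely, let $C=\{x:\psi(x,a)\}$ be projective, with $\psi$ pure $\Sigma_1$. Let $\sigma(v)$ be the formula
\[\exists x\in\mathbb R\,(\psi(x,v)\wedge x\notin C).\]
Then $\sigma(a)$ is false. Apply Corollary \ref{compact} to the family of all stationary sets, and fix $p=p_X$ which is not $\sigma$-extendible. We claim that a real $x$ is in $C$ if and only if
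\begin{itemize}
\item[$(\ddagger)$] there is a countable iterable $Q\ni x$ containing an iteration of $p$ of length $\omega_1^Q$, with last model $(M^*,\in,F^*,a^*)$, such that in $Q$ all members of $F^*$ are stationary and $\psi(x,a^*)$ holds.
\end{itemize}
Iterability is $\Pi^1_2$, so $(\ddagger)$ is $\Sigma^1_3$ in a code for $p$.

Suppose $x\in C$. Apply Lemma \ref{extend} to the canonical iteration of $p$, the trivial forcing, and the formula $\psi(x,v)$, expressed using the predicate $\{x\}$. This gives $(\ddagger)$.

Suppose that $Q$ is as in $(\ddagger)$. By the usual bookkeeping \cite[Lemma 4.36]{Wo}, $Q$ has an iteration of length $\omega_1$ such that all stationary sets of its last model are stationary in $V$. This carries the given iteration of $p$ to one of length $\omega_1$, with last model $(M',\in,F',a')$, such that $F'$ consists of stationary sets and $\psi(x,a')$ is true. If $x\notin C$, then $\sigma(a')$ is true, and Lemma \ref{extend} shows that $p$ is $\sigma$-extendible. So $x\in C$.

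For the second assertion, let $C$ be $\boldsymbol{\Sigma}^1_3$ but not $\boldsymbol{\Pi}^1_3$. Suppose that $r:\mathbb R\to P(\omega_1)$ has a pure $\Sigma_1$ graph and that $x\in C$ iff $r(x)\in\NS$. Then $\{r(x):x\notin C\}$ is a $\Sigma_1$ family of stationary sets. Take $\F$ from Corollary \ref{base}. Now $x\notin C$ iff $E\setminus r(x)\in\NS$ for some $E\in\F$. This is a pure $\Sigma_1$ definition with parameter $\F$. So the complement of $C$ is $\boldsymbol{\Sigma}^1_3$, a contradiction.
\end{proof}

\section{Possibility Results}

\subsection{Constituents are $\Sigma_1$}

The failure of a $\Sigma_1$ statement in all $\F$-preserving extensions is certified by a single iteration of a countable structure.

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Let $A$ be the parameter of $\varphi$. Let $\sigma(v)$ be the $\Sigma_1$-formula without parameters such that $\sigma(\langle x,A\rangle)$ expresses $\varphi(x)$. Fix a small $\F$. We claim that $x\in P_\F$ if and only if
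\begin{itemize}
\item[$(\star)$] some seed which is not $\sigma$-extendible has an iteration of length $\omega_1$ whose last model has the form $(M^*,\in,\F,\langle x,A\rangle)$.
\end{itemize}
The set of reals coding seeds which are not $\sigma$-extendible is projective, and $\F\in H(\omega_2)$. So $(\star)$ is $\Sigma_1$, with parameters $\F$, $A$ and $\omega_1$.

If $(\star)$ holds, then $x\in P_\F$ by Lemma \ref{extend}. Conversely, let $x\in P_\F$. By Corollary \ref{compact} there is a countable $X\prec\Hs_{\F,\langle x,A\rangle}$ such that $\F\in X$ and $p_X$ is not $\sigma$-extendible. Since $\F$ is small and $\omega_1\subseteq X_{\omega_1}$, we have $\F\subseteq X_{\omega_1}$. So the canonical iteration of $p_X$ witnesses $(\star)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delta}]
Let $P=\{x:\neg\varphi(x)\}$. True instances of $\varphi$ persist to all generic extensions, so condition 2 says exactly that $P=P_\F$ for some small $\F$. If this holds, then $P$ is $\Sigma_1$ by part 3 of Theorem \ref{main}. If $P$ is $\Sigma_1$, then part 2 of that theorem, applied to $P$ itself, gives such an $\F$.
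\end{proof}

If there is also a proper class of Woodin cardinals, then Fact \ref{mice} holds for formulas projective in any universally Baire set, with $N=V[g]$. The same proofs then give Theorems \ref{delta}, \ref{main} and \ref{trivial} with arbitrary universally Baire predicates.

\subsection{Open questions}

We close with three problems which our methods do not settle.

\begin{question}
Does Theorem \ref{delta} follow from $\BMM$ together with the precipitousness of $\NS$?
\end{question}

\begin{question}
Is it consistent with $\MM$ that $\NS$ is $\Sigma_1$-complete, if reductions may use projective predicates?
\end{question}

\begin{question}
Assume $\MM^{++}$. Let $\mathcal A$ be $\Sigma_1$ in the parameter $\omega_1$, but not $\Delta_1$ in any parameters. Must $\NS$ be $\Delta_1$ in a predicate for $\mathcal A$?
\end{question}

\end{document}
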